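\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath}

\def\R{\mathbb{R}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newenvironment{proof}[1]{\trivlist \item[\hskip \labelsep{\it #1}]}{\hfill\mbox{$\square$}\endtrivlist}
\newcommand{\algrule}{\par\medskip\noindent\hrulefill\par\smallskip}

\title{Zero counting and consistency for generic\\ Pfaffian functions without oracles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an algorithm that decides the consistency of systems of Pfaffian equations and inequalities, of any order and in any number of variables, on domains that need not be bounded. It uses numerical approximations to the initial values of the Pfaffian chain and no decision oracle. Its answers are always correct, and it stops on every input provided that each function in the chain avoids a countable set of solutions of its differential equation. For these chains, it also counts zeros and bounds the last root. In the univariate case we prove that, for almost all initial values, the zeros in a fixed compact interval can be counted in polynomial time.
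\end{abstract}

Keywords: Pfaffian functions; zero counting; decidability; Hardy fields; complexity.

\section{Introduction}

A Pfaffian chain on a domain $U\subset\R^n$ is a sequence $\varphi=(\varphi_1,\dots,\varphi_r)$ of analytic functions solving a triangular system
\begin{equation}\label{eq:chain}
\frac{\partial\varphi_j}{\partial x_i}(x)=\Phi_{ij}(x,\varphi_1(x),\dots,\varphi_j(x))\qquad(1\le i\le n,\ 1\le j\le r),
\end{equation}
where the $\Phi_{ij}$ are polynomials. A Pfaffian function of order $r$ is a polynomial in $x$ and $\varphi(x)$. By Khovanskii's theorem (\cite{Kho91}), sets defined by these functions have finitely many connected components.

The algorithmic theory built on this theorem (see \cite{GV04}) assumes an \emph{oracle} that decides whether a system of Pfaffian equations and inequalities has a solution. The oracle has been removed for particular functions by means of transcendental number theory. Vorobjov \cite{Vor92} did so for polynomials in $x$ and a single exponential $e^{h(x)}$. Barbagallo, Jeronimo and Sabia \cite{BJS} count the zeros of univariate Pfaffian functions of order $1$ with a sign oracle; when $\varphi_1=e^{h}$ they dispense with it, within exponential complexity, and bound the last root. Macintyre and Wilkie \cite{MW96} deduced the decidability of the real exponential field from Schanuel's conjecture, a proof of which has just been announced in \cite{OAI26}. These results do not give an oracle-free method for general chains.

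Another approach replaces arithmetic with genericity. Jones and Servi \cite{JS11} proved the decidability of the real field with a generic power function, and Miller \cite{Mil10} constructed decidable structures from generic quasianalytic functions on compact boxes. On compact boxes, certain classes of robust sentences can also be decided numerically (\cite{FRZ16}). On an unbounded domain there is a further obstacle: one has to certify that no solution lies beyond the region already explored. This is the problem of the last root, and the asymptotic methods available for it rely on an oracle for constants (see \cite{Sha04}).

In this paper we overcome this obstacle for arbitrary equations (\ref{eq:chain}) with rational coefficients. Let $U$ be a connected open semialgebraic set defined over $\Q$, for instance $\R^n$, and fix $x_0\in U\cap\Q^n$. A chain on $U$ is determined by its vector of initial values $c=\varphi(x_0)$. We call it \emph{generic} if each $c_j$ lies outside a certain countable set, which depends on $c_1,\dots,c_{j-1}$ and is described in Definition \ref{def:generic}. Our main theorem reads:

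\begin{theorem}\label{thm:main}
Fix $U$, $x_0$ and the equations (\ref{eq:chain}). There is an algorithm that has access to rational approximations of $c$, takes as input a Boolean combination of conditions $F(x,\varphi(x))=0$ and $F(x,\varphi(x))>0$, where the $F$ are integer polynomials, and has the following properties.
\begin{enumerate}
\item[i)] For every chain on $U$, if the algorithm stops, it returns finitely many distinct solutions in $U$, at least one in each connected component of the solution set. In particular, it decides whether there is a solution.
\item[ii)] If the chain is generic, the algorithm stops on every input.
\end{enumerate}
\end{theorem}

Genericity is a single condition on the chain. No regularity or robustness is required of the input. When the initial values can be varied, we obtain decidability in the ordinary sense for a dense set of chains:

\begin{corollary}\label{cor:dense}
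Let $\Omega\subset\R^r$ be an open set of initial values of chains on $U$. For almost every $c\in\Omega$, consistency on $U$ is decidable from approximations of $c$. Moreover, $\Omega$ has a dense subset of computable points for which consistency on $U$ is decidable by a Turing machine.
\end{corollary}

For example, we can take $U=\R^n$ and $\Omega=\R^r$ if each $\varphi_j$ has the form $ae^{P}$ or $a+\int_0^Pe^{-t^2}dt$, where $a$ is a free constant and $P$ is a fixed rational polynomial in $x$ and the preceding functions. The Abel equations $y'=(1-y^2)(p(x)+q(x)y)$, with $p,q\in\Q[X]$, $U=\R$ and $\Omega=(-1,1)$, are nonlinear examples.

The algorithm follows the curves that appear in Khovanskii's argument, as Bates and Sottile \cite{BS11} do numerically for fewnomials. The new step concerns the ends of these curves. We prove that if a generic solution of a first order equation stays below an algebraic function of the preceding members of the chain, then this can be certified by another such function, lying between the two, which the solution cannot cross.

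We have no complexity bound in this generality. For the counting problem of \cite{BJS}, extended to arbitrary order, we prove:

\begin{theorem}\label{thm:poly}
Let $n=1$, let $I\ni x_0$ be a compact interval with rational endpoints, and let $\Omega$ be the set of initial values whose chain is defined on $I$. For almost every $c\in\Omega$ there is an algorithm that, with access to approximations of $c$, counts the zeros in $I$ of $F(x,\varphi(x))$, for every nonzero integer polynomial $F$ of degree $d$ and height $H$, in $(2+d+\log H)^{O(1)}$ bit operations. The constants depend on the chain and on $I$, but not on $F$.
\end{theorem}

Two limitations should be kept in mind. A chain with algebraic initial values is never generic, so the problem of removing the oracle for \emph{all} chains remains open. Also, the chain is evaluated at a single point $x$, so we do not decide the whole first order theory of $(\R,+,\cdot,\varphi)$. Additional quantified variables that occur polynomially are allowed, since they can be eliminated.

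Section \ref{sec:prelim} collects the tools we need. Section \ref{sec:fences} constructs the certificates, and Section \ref{sec:alg} proves Theorem \ref{thm:main} and Corollary \ref{cor:dense}. Section \ref{sec:univ} deals with functions of one variable.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic notation and results}

Semialgebraic sets and functions are always defined over $\Q$ or, equivalently, over the real algebraic numbers. There are countably many of them. \emph{Nash} means analytic and semialgebraic.

Except in Theorem \ref{thm:poly} and its proof, we allow $\Phi_{ij}\in\Q(X,Y_1,\dots,Y_{j-1})[Y_j]$, as long as the denominators do not vanish on the graph of the chain. For $0\le j\le r$, let $\Gamma_j\subset\R^{n+j}$ be the graph of $(\varphi_1,\dots,\varphi_j)$, so that $\Gamma_0=U$. Let $W_j$ be the open subset of $U\times\R^j$ where no denominator of a $\Phi_{ik}$ with $k\le j$ vanishes. Then $\Gamma_j$ is a closed subset of $W_j$. Put
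\[\omega_j=dY_j-\sum_{i}\Phi_{ij}\,dX_i.\]
We will use two facts.
\begin{enumerate}
\item[(P1)] A $C^1$ path in $W_j$ that meets $\Gamma_j$, and along which $\omega_1,\dots,\omega_j$ vanish, lies in $\Gamma_j$. This is the uniqueness theorem for ordinary differential equations.
\item[(P2)] If $S$ is semialgebraic, $S\cap\Gamma_j$ has finitely many connected components (\cite{Kho91}, \cite{Spe99}).
\end{enumerate}

A \emph{Hardy field} is a field of germs at $+\infty$ of real functions of a variable $t$ that is closed under differentiation. It is ordered by eventual sign, and each of its elements has a limit in $\R\cup\{\pm\infty\}$. Every Hardy field lies in a maximal one, $\mathcal H$. By \cite[Theorems 1 and 2]{Ros83a}, $\mathcal H$ is real closed and contains every germ $y$ with $y'=Q(y)$, $Q\in\mathcal H[Y]$. In particular, it contains $\R$ and the logarithms of its positive elements.

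In $\mathcal H$, we write $f\preceq g$ if $f=O(g)$, $f\prec g$ if $f=o(g)$, $f\asymp g$ if $f\preceq g\preceq f$, and $f\sim g$ if $f/g\to1$. We set $f^\dagger=f'/f$. A germ that is integrable near $+\infty$ is $\prec$ any germ that is not. Together with l'H\^opital's rule, this gives, for nonzero $f,g\not\asymp1$,
\begin{equation}\label{eq:hopital}
f\preceq g\iff f'\preceq g',\qquad\qquad \log|f|\preceq\log|g|\iff f^\dagger\preceq g^\dagger .
\end{equation}
The next lemma is due to Rosenlicht \cite{Ros83b}. We include its short proof.

\begin{lemma}\label{lem:ros}
Let $K\subset\mathcal H$ be a Hardy field of finite transcendence degree over $\Q$, with $t\in K$.
\begin{enumerate}
\item[i)] The germs $f^\dagger$, for $f\in K^\times$ and $f\not\asymp1$, lie in finitely many classes for $\asymp$.
\item[ii)] Choose $\ell\in K$ with $\ell\to+\infty$ and $\ell^\dagger$ in the smallest class. If $b\in K^\times$ and $b\not\asymp\ell^\dagger$, there is $a\in K^\times$ with $a\not\asymp1$ and $a'\sim b$.
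\item[iii)] If $z\in\mathcal H$, $z\not\asymp1$ and $z'\asymp b\in K^\times$, then $z\asymp\log\ell$ or $z\asymp a$ for some $a\in K^\times$.
\end{enumerate}
\end{lemma}

\begin{proof}{Proof.}
If $f_1^\dagger\prec\dots\prec f_k^\dagger$, then $\log|f_1|\prec\dots\prec\log|f_k|$. So distinct monomials in the $f_i$ lie in distinct classes, and the $f_i$ are algebraically independent. This proves i).

For ii), let $f=b/\ell^\dagger\not\asymp1$ and $w=f^\dagger/\ell^\dagger\succeq1$. We claim that $w^\dagger\prec f^\dagger$. If $w\asymp1$, then $w^\dagger$ is integrable and $f^\dagger$ is not. If $w\succ1$, let $F=\max\{|f|,|f|^{-1}\}$. For every rational $\epsilon>0$, the germ $(F^{-\epsilon})'$ is integrable, hence $\prec\ell^\dagger$. This means that $w\prec F^\epsilon$. Thus $\log|w|\prec\log F$, and the claim follows from (\ref{eq:hopital}). Now $a=f/w$ satisfies $a^\dagger\sim f^\dagger$, so $a\not\asymp1$ and $a'\sim af^\dagger=b$.

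Part iii) follows from ii) and (\ref{eq:hopital}).
\end{proof}

\subsection{Algorithms and complexity}

A \emph{name} of $c\in\R^r$ is a sequence of rational vectors $a_k$ with $\|c-a_k\|_\infty<2^{-k}$. Our algorithms are Turing machines that may read a name of the initial values. To \emph{compute a point} means to return a program that approximates it to any given precision from that name. Complexity is measured in bit operations; for this purpose, $a_k$ is supplied with $O(k)$ bits.

The solution of an initial value problem for a Nash vector field is computable from the initial point on its maximal interval, and the rational times in that interval can be enumerated (\cite{GZB09}). Integrating along polygonal paths in $U$, we can therefore approximate the $\varphi_j$ and their derivatives, uniformly on compact sets. Hence a true \emph{strict} inequality between computed numbers can be certified in finite time. Whenever we run several searches, even countably many, we interleave them, so that one that does not stop does not block the others.

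By a \emph{cell} we mean a Nash cell of a cylindrical decomposition. A cell $Z\subset\R^m$ lies over a cell $B\subset\R^{m-1}$, its \emph{base}. It is either the graph of a Nash function on $B$ or the band between two such functions, where $\pm\infty$ are allowed. One can compute a partition of any semialgebraic set into cells and, for a cell $Z$ of dimension $k$, a Nash diffeomorphism $\nu_Z:\R^k\to Z$. First order statements about semialgebraic sets are decidable (see \cite[Chapters 5 and 11]{BPR}). Finally, an open semialgebraic set is a finite union of sets $\{q_1>0,\dots,q_l>0\}$, with polynomials $q_i$ over the real algebraic numbers (\cite[Theorem 2.7.2]{BCR}).

\section{Fences for first order differential equations}\label{sec:fences}

Let $y$ solve $y'=Q(y)$, and let $h$ be a function with $h'>Q(h)$. Once $y$ is below $h$, it stays below $h$. Following \cite{HW91}, we call $h$ a \emph{fence}. We show that fences can be found in the field of coefficients of the equation.

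\begin{proposition}\label{prop:fence}
Let $K$ be a real closed Hardy field of finite transcendence degree over $\Q$, with $t\in K$. Let $Q\in K[Y]$ and put $D(h)=Q(h)-h'$. Let $y\notin K$ be a germ with $D(y)=0$, and assume that
\begin{equation}\label{eq:star}
\hbox{for every $h\in K$ with $y<h$ there is a germ $\widetilde y$ with $D(\widetilde y)=0$ and $y<\widetilde y<h$.}
\end{equation}
Then, for every $g\in K$ with $y<g$ and $D(g)>0$, there is $h\in K$ with $y<h<g$ and $D(h)<0$.
\end{proposition}

\begin{proof}{Proof.}
We work in a maximal Hardy field containing $K$, and take $\ell$ as in Lemma \ref{lem:ros}. Since $K$ is real closed, $y$ is transcendental over $K$. Suppose, to get a contradiction, that
\begin{equation}\label{eq:contra}
D(h)\ge0\quad\hbox{for all $h\in K$ with $y<h<g$}.
\end{equation}

\smallskip
\noindent\textbf{Case 1:} \emph{for some $h_0\in K$, the germ $y-h_0$ is not $\asymp$ to any element of $K$.}

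Replacing $y$, $g$ and $Q(Y)$ by $y-h_0$, $g-h_0$ and $Q(Y+h_0)-h_0'$, we may assume $h_0=0$. As $K$ is real closed, no power $y^i$ with $i\ne0$ is $\asymp$ to an element of $K$. Write $Q=\sum a_iY^i$ and $R(Y)=\sum_{i\ne1}a_iY^{i-1}$. For $h\in K^\times$,
\begin{equation}\label{eq:case1}
D(h)=h\big(R(h)-(h^\dagger-a_1)\big),\qquad (h/y)^\dagger=(h^\dagger-a_1)-R(y).
\end{equation}
Let $A=\{h\in K: y<h<g,\ h/y>0\}$. For $h\in A$, the quotient $h/y$ tends to $+\infty$ if $y>0$, and to $0$ if $y<0$. In both cases
\begin{equation}\label{eq:sign}
y\,(h/y)^\dagger>0\quad\hbox{and}\quad h\,(h/y)^\dagger>0 .
\end{equation}
Moreover, $h/2$ or $2h$ is a smaller element of $A$. The real roots of a polynomial over $K$ lie in $K$. So, if $A\ne\emptyset$, finitely many strict polynomial inequalities over $K$ that hold at $y$ also hold on $(y,h_1]$, for some $h_1\in A$. There are three possibilities.

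\smallskip
(a) \emph{The set $A$ is empty.} Then $y<0\le g$, since otherwise $g/2$ or $2g$ would be in $A$, and $y\prec h$ for all $h\in K^\times$. If $a_0\ne0$, then $y'\sim a_0$, contrary to Lemma \ref{lem:ros} iii). Hence $a_0=0$. It follows that $R(y)\prec\ell^\dagger$, and that $g>0$ because $D(0)=0$. Choose $h\in K$ with $0<h<g$ and so small that $R(h)\prec\ell^\dagger$. Since $h/y\succ\ell$, the germ $(h/y)^\dagger$ is positive and $\succeq\ell^\dagger$. By (\ref{eq:case1}), $D(h)\sim-h(h/y)^\dagger<0$, contrary to (\ref{eq:contra}).

\smallskip
(b) \emph{There is $m\in A$ such that $h\asymp m$ for all $h\in A$ with $h\le m$.} The value of $Q(Y)-m^\dagger Y$ at $y$ is $-y(m/y)^\dagger<0$. So this polynomial is negative on $(y,h_1]$ for some $h_1\in A$ with $h_1\le m$. As $h_1\asymp m$, there is a rational $\theta>0$ with $y<\theta m\le h_1$. Then $D(\theta m)=Q(\theta m)-m^\dagger\theta m<0$, contrary to (\ref{eq:contra}).

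\smallskip
(c) \emph{The set $A$ is nonempty, and for every $h\in A$ there is $h_2\in A$ with $h_2<h$ and $h_2\not\asymp h$.} Let $h\in A$ and $f=h/y$. Then $|\log f|\ge|\log(h/h_2)|\succeq\log\ell$. We claim that
\begin{equation}\label{eq:claim}
R(y)\prec h^\dagger-a_1\sim f^\dagger .
\end{equation}
This is clear if $R=0$. Otherwise, $R(y)\sim a_iy^{i-1}$ for some $i\ne1$, so $R(y)\not\asymp h^\dagger-a_1$. If (\ref{eq:claim}) fails, then $f^\dagger\sim-R(y)$ by (\ref{eq:case1}), and so $(f^{i-1})'\asymp a_ih^{i-1}\in K^\times$. Since $f^{i-1}$ is not $\asymp$ to an element of $K$, Lemma \ref{lem:ros} iii) gives $f^{i-1}\asymp\log\ell$. This contradicts $\log f\succeq\log\ell$, and the claim is proved.

By Lemma \ref{lem:ros} i) for $K(y)$, the germs $h^\dagger-a_1$ with $h\in A$ lie in finitely many classes. Let $b\in K$ be one of them in the smallest class. Then $a_iy^{i-1}\prec b$ for all $i\ne1$, so there is $h_1\in A$ with $|a_ih_1^{i-1}|<|b|$ for all $i\ne1$. Take $h\in A$ with $h<h_1$ and $h\not\asymp h_1$. Then $y\prec h\prec h_1$ or $h_1\prec h\prec y$, and therefore $R(h)\prec b\preceq h^\dagger-a_1$. By (\ref{eq:case1}), (\ref{eq:sign}) and (\ref{eq:claim}), $D(h)\sim-h(h/y)^\dagger<0$, contrary to (\ref{eq:contra}).

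\medskip
\noindent\textbf{Case 2:} \emph{for every $h\in K$, the germ $y-h$ is $\asymp$ to an element of $K$.}

Call $m\in K$ a \emph{scale} if $m>0$ and $m\asymp h-y$ for some $h\in K$ with $y<h\le g$. Fix such $m$ and $h$, and define
\[P(\Theta)=\big(Q(h-\Theta m)-h'+\Theta m'\big)/m\in K[\Theta].\]
For every germ $\theta$ we have
\begin{equation}\label{eq:rescale}
D(h-\theta m)=m\,(P(\theta)+\theta').
\end{equation}
The germ $\eta=(h-y)/m$ tends to a real number $\eta_0>0$ and satisfies $\eta'=-P(\eta)$. Let $\mu\in K$ be the largest absolute value of a coefficient of $P$, or $\mu=t^{-2}$ if $P=0$. Let $\overline P\in\R[\Theta]$ be the coefficientwise limit of $P/\mu$. We denote the $i$th derivative of a polynomial with respect to its indeterminate by the superscript $[i]$.

\smallskip
\emph{Step 1: $\mu$ is not integrable.} Otherwise, Lemma \ref{lem:ros} ii) gives $a\in K$ with $a'\sim\mu$ and $a\to0$. Let $\theta=\theta_0-Na$, with $\theta_0\in(0,\eta_0)$ rational and $N>|\overline P(\theta_0)|$ an integer. Then $y<h-\theta m<g$ and $P(\theta)+\theta'<0$, contrary to (\ref{eq:contra}). In particular, $\overline P\ne0$.

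\smallskip
\emph{Step 2: $\overline P(\eta_0)=0$, and for every $a\in K$ there is a scale that is $\prec y-a$.} The first assertion holds because $\eta'=-P(\eta)$ is integrable and $\mu$ is not. The limits of the bounded elements of $K$ form a real closed field containing the coefficients of $\overline P$. Hence $\eta_0$ is the limit of some $\theta\in K$, and $a^*=h-\theta m\in K$ satisfies $y-a^*\prec m$. Such an $a^*$ exists for every scale $m$.

Given $a\in K$, take $b\in K$ with $b\asymp y-a$ and $b>|y-a|$. Using $\min\{g,a+b\}$ as $h$, we get a scale that is $\preceq y-a$. Applying this construction again to the corresponding $a^*$ gives a scale that is $\prec y-a$.

\smallskip
\emph{Step 3: $\overline P^{[1]}(\eta_0)=0$.} By (\ref{eq:contra}) and (\ref{eq:rescale}) with constant rational $\theta$, we have $\overline P\ge0$ on $(0,\eta_0)$. So $\overline P^{[1]}(\eta_0)\le0$. Suppose the inequality is strict, and take a rational $\theta_0\in(0,\eta_0)$ with $\overline P^{[1]}<0$ on $[\theta_0,\eta_0]$. By (\ref{eq:star}), there is a solution $\widetilde y$ with $y<\widetilde y<h-\theta_0m$. Then $\widetilde\eta=(h-\widetilde y)/m$ satisfies $\theta_0<\widetilde\eta<\eta$ and $\widetilde\eta\,'=-P(\widetilde\eta)$. By the mean value theorem, $(\eta-\widetilde\eta)^\dagger\ge\epsilon\mu$ for some real $\epsilon>0$. By Step 1, $\eta-\widetilde\eta\to+\infty$, which is impossible.

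\smallskip
\emph{Step 4.} Since $\eta_0$ is a multiple root of $\overline P\ne0$, we have $P^{[1]}(\eta)\prec\mu\asymp\max_{i\ge2}|P^{[i]}(\eta)|$. In terms of $Q$, this says that $\deg Q\ge2$ and that every scale $m$ satisfies
\begin{equation}\label{eq:double}
Q^{[1]}(y)-m^\dagger\prec\max_{i\ge1}|m^{i}Q^{[i+1]}(y)|.
\end{equation}
Given a scale $m_1$, let $T=Q^{[1]}-m_1^\dagger\in K[Y]$. This polynomial is not constant, so $T(y)\ne0$. By Step 2, there is a scale $m_2\prec m_1$ with $m_2\prec y-{\rm Re}\,\alpha$ for every root $\alpha\in K[\sqrt{-1}]$ of $T$. The quotient $T^{[i]}(y)/T(y)$ is a sum of products of $i$ factors $(y-\alpha)^{-1}$. Hence $m_2^iT^{[i]}(y)\prec T(y)$ for all $i\ge1$, and (\ref{eq:double}) yields
\[Q^{[1]}(y)-m_2^\dagger\prec Q^{[1]}(y)-m_1^\dagger .\]
Iterating, we obtain scales $m_1\succ m_2\succ\cdots$ such that the germs $\lambda_k=Q^{[1]}(y)-m_k^\dagger$ satisfy $\lambda_1\succ\lambda_2\succ\cdots$. But $(m_{k+1}/m_k)^\dagger=\lambda_k-\lambda_{k+1}\sim\lambda_k$, which contradicts Lemma \ref{lem:ros} i).
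\end{proof}

\section{Algorithmic approach}\label{sec:alg}

\subsection{Generic chains and prepared cells}

A \emph{special point} of $\Gamma_j$ is an isolated point of $S\cap\Gamma_j$, for some semialgebraic set $S$. A \emph{branch} of $\Gamma_j$ is a connected component of some $S\cap\Gamma_j$ that is homeomorphic to $\R$, with a choice of one of its two ends. A property holds \emph{eventually} on a branch if it holds near that end. By (P2), there are countably many special points and branches.

Given $\varphi_1,\dots,\varphi_{j-1}$, let $\mathcal S_j$ be the set of all functions on $U$ that solve the equations (\ref{eq:chain}) for $\varphi_j$. We regard them as functions on $\Gamma_{j-1}$. Since $U$ is connected, two distinct elements of $\mathcal S_j$ are nowhere equal. So $\mathcal S_j$ is totally ordered.

\begin{definition}\label{def:generic}
A function $\psi\in\mathcal S_j$ is \emph{exceptional} if, for some semialgebraic function $h:\R^{n+j-1}\to\R$, one of the following holds:
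\begin{enumerate}
\item[a)] $\psi=h$ at a special point of $\Gamma_{j-1}$;
\item[b)] for some branch of $\Gamma_{j-1}$, $\psi$ is the largest element of $\mathcal S_j$ that is eventually less than $h$, or the smallest one that is eventually greater than $h$.
\end{enumerate}
The chain is \emph{generic} if none of $\varphi_1,\dots,\varphi_r$ is exceptional.
\end{definition}

Each choice of $h$ and of a point or a branch excludes at most two functions. Hence $\mathcal S_j$ has at most countably many exceptional elements, as stated in the introduction.

For a cell $Z\subset W_j$ and $z\in Z$, let $N_z(Z)$ be the space of tangent vectors to $Z$ at $z$ on which $\omega_1,\dots,\omega_j$ vanish. We say that $Z$ is \emph{transverse} if $N_z(Z)=0$ for all $z\in Z$. Writing $\nu_Z(u)=(x(u),y(u))$, the set $Z\cap\Gamma_j$ corresponds to the zeros of
\[E_Z(u)=\big(y_i(u)-\varphi_i(x(u))\big)_{1\le i\le j}.\]
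At each of these zeros, $dE_Z=\nu_Z^*(\omega_1,\dots,\omega_j)$. So, if $Z$ is transverse, $Z\cap\Gamma_j$ is discrete and consists of special points.

For $j=0$, the \emph{prepared} cells are the points. For $j\ge1$, a cell $Z\subset W_j$ with base $B\subset W_{j-1}$ is \emph{prepared} if it is transverse and of one of the following types:
\begin{enumerate}
\item[(I)] $B$ is transverse;
\item[(II)] $Z$ is the graph of a function $g$ on $B$, the space $N_b(B)$ is a line for every $b\in B$, and one of the forms $dX_i$ is nonzero on all these lines.
\end{enumerate}

\begin{lemma}\label{lem:prepare}
Given a semialgebraic set $S\subset W_j$, one can compute finitely many disjoint prepared cells in $S$ whose union meets every connected component of $S\cap\Gamma_j$.
\end{lemma}

\begin{proof}{Proof.}
We use induction on $\dim S$. If $S$ is partitioned into finitely many sets $S_i$, every component of $S\cap\Gamma_j$ contains a component of some $S_i\cap\Gamma_j$. So we may assume that $S$ is a cell $Z$ of dimension $k$. Points are prepared, so let $k>0$. Identify $Z$ with $\R^k$ by $\nu_Z$, and let $s$ be the maximal rank of $(\omega_1,\dots,\omega_j)$ on it.

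Suppose $s<k$. Choose a point $u_0$ where the rank is $s$, and $a\in\Q^k$ such that $u_0-a$ is not orthogonal to $N_{u_0}(Z)$. Let $\rho(u)=\|u-a\|^2$, and let $Z'$ be the set where $(\omega_1,\dots,\omega_j,d\rho)$ has rank at most $s$. It is defined by Nash equations and omits $u_0$, so $\dim Z'<k$. A component of $Z\cap\Gamma_j$ is closed in $\R^k$, so $\rho$ attains a minimum on it, at a point $u$. If the rank of the $\omega_i$ at $u$ is less than $s$, then $u\in Z'$. Otherwise, their common kernel is a vector bundle near $u$. By (P1), every vector in $N_u(Z)$ is then the velocity of a path in the component. So $d\rho$ vanishes on $N_u(Z)$, and again $u\in Z'$. We apply the induction hypothesis to $Z'$.

Suppose $s=k$. We construct $Z'\subset Z$, of dimension less than $k$, such that all the $k$-dimensional cells in $Z\setminus Z'$ are prepared. First put into $Z'$ the points with $N_z(Z)\ne0$. If $Z$ is a band, this is enough, because every vector in $N_b(B)$ lifts to $N_z(Z)$. If $Z$ is a graph, $N_z(Z)$ is isomorphic to the kernel of a linear form on $N_b(B)$, so $\dim N_b(B)\le1$ at the remaining points. If $N_b(B)=0$ somewhere, add to $Z'$ the points where $N_b(B)\ne0$. If not, some $dX_i$ is nonzero on one of the lines $N_b(B)$, since $dX_1,\dots,dX_n,\omega_1,\dots,\omega_{j-1}$ is a basis of $1$-forms. In that case, add the points where $dX_i$ vanishes on $N_b(B)$. All the points put into $Z'$ lie in proper subsets defined by Nash equations.

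Now partition $Z\setminus Z'$ into cells, keep those of dimension $k$, and apply the induction hypothesis to the rest of $Z$.
\end{proof}

A \emph{sample} of $S\subset W_j$ is a finite set of special points in $S\cap\Gamma_j$ that meets all its connected components. It contains every isolated point of $S\cap\Gamma_j$. We will compute samples by induction on $j$. The induction hypothesis is:
\begin{itemize}
\item[$({\rm A}_j)$] There is an algorithm that, whenever it stops, returns a sample of its input $S\subset W_j$, and that always stops if $(\varphi_1,\dots,\varphi_j)$ is generic.
\end{itemize}
Lemma \ref{lem:prepare} gives $({\rm A}_0)$. From now on we assume $({\rm A}_{j-1})$.

\subsection{Following a curve to its end}

Let $Z\subset W_j$ be a prepared cell of type (II), the graph of $g:B\to\R$. As $Z$ is transverse, there is a unique Nash vector field $\xi$ on $B$ with $\xi(b)\in N_b(B)$ and
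\begin{equation}\label{eq:xi}
\Psi(b,g(b))-\xi g(b)=1,\qquad\hbox{where}\quad\Psi(b,Y)=\sum_i\Phi_{ij}(b,Y)\,\xi X_i(b).
\end{equation}
Let $C=B\cap\Gamma_{j-1}$. At each point of $C$, the kernel of $dE_B$ is a line, so $C$ is locally contained in a smooth curve. By (P1), $C$ contains the trajectory of $\xi$ through each of its points. Thus $C$ is a closed one-dimensional submanifold of $B$ whose components are maximal trajectories of $\xi$. None is periodic, because some $X_i$ is strictly monotone on them. Hence the proper function $t=\|\nu_B^{-1}\|^2$ on $B$ tends to $+\infty$ at both ends of each component.

Let $p\in C$ be a computed point and let $\gamma$ be the maximal trajectory with $\gamma(0)=p$. All the times considered below belong to the domain of $\gamma$.

\algrule
\noindent\textbf{Algorithm \texttt{LastChange}}

\medskip
\noindent INPUT: $Z$ and $p$ as above, and polynomials $q_1,\dots,q_l$ with real algebraic coefficients.

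\smallskip
\noindent OUTPUT: A time $\tau\ge0$ from which on each $q_i\circ\gamma$ has constant sign, possibly $0$.
\begin{enumerate}
\item Let $q_0=\xi t$. Compute samples of the sets $\{b\in B:q_i(b)=0\}$, $0\le i\le l$.
\item Find an integer $M$ greater than the values of $t$ at all the sample points.
\item Find a rational $\tau\ge0$ with $t(\gamma(\tau))>M$ and $q_0(\gamma(\tau))>0$.
\end{enumerate}
\algrule

\emph{Proof of correctness and termination:}

\smallskip
The functions $q_i\circ\gamma$ are analytic. If one of them is not identically zero, its zeros are isolated points of $\{q_i=0\}\cap C$. They belong to the sample, so $t<M$ at all of them. This applies to $q_0$, since $t\circ\gamma\to+\infty$. Therefore $t\circ\gamma$ is increasing and greater than $M$ from $\tau$ on, and the output is correct. Step 3 always stops, and Step 1 stops if $(\varphi_1,\dots,\varphi_{j-1})$ is generic.

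\medskip
On $C$ we have $\xi\varphi_j=\Psi(\cdot,\varphi_j)$. By (\ref{eq:xi}), the derivative of $(\varphi_j-g)\circ\gamma$ equals $1$ at each of its zeros. So this function has at most one zero, where it passes from negative to positive values. The next subroutine decides whether the zero exists.

\algrule
\noindent\textbf{Algorithm \texttt{Crossing}}

\medskip
\noindent INPUT: A prepared cell $Z$ of type (II) and a computed special point $p\in C$.

\smallskip
\noindent OUTPUT: The point of $Z\cap\Gamma_j$ lying over $\gamma$, or the answer that there is none.
\begin{enumerate}
\item Certify that $\varphi_j(p)<g(p)$ or that $\varphi_j(p)>g(p)$. In the second case, reverse the signs of $\xi$ and of the coordinate $Y_j$ for the rest of the computation. This preserves (\ref{eq:xi}) and leads to the first case.
\item Run the following two searches until one succeeds.
\begin{enumerate}
\item Search for a rational $\sigma>0$ with $\varphi_j(\gamma(\sigma))>g(\gamma(\sigma))$. If one is found, compute the zero of $(\varphi_j-g)\circ\gamma$ in $(0,\sigma)$ and return the corresponding point of $Z$.
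\item Enumerate the sets $O=\{b\in B:q_1(b)>0,\dots,q_l(b)>0\}$ and the semialgebraic $C^1$ functions $h:O\to\R$ such that
\begin{equation}\label{eq:cert}
h<g\quad\hbox{and}\quad\xi h>\Psi(\cdot,h)\quad\hbox{on }O .
\end{equation}
For each pair, compute $\tau$ with \texttt{LastChange} and search for a rational $\sigma\ge\tau$ with $\gamma(\sigma)\in O$ and $\varphi_j(\gamma(\sigma))<h(\gamma(\sigma))$. If one is found, answer that there is no point.
\end{enumerate}
\end{enumerate}
\algrule

\emph{Proof of correctness and termination:}

\smallskip
The conditions on $(O,h)$ are first order, so these pairs can be enumerated. The output of (a) is correct, and it is computable because the zero is unique. If (b) succeeds, $\gamma$ stays in $O$ from time $\sigma$ on. At a first later zero of $(h-\varphi_j)\circ\gamma$, the derivative of this function would be positive by (\ref{eq:cert}), which is impossible. So $\varphi_j<h<g$ on $\gamma$ from time $\sigma$ on. Since $(\varphi_j-g)\circ\gamma$ would stay positive after a zero, it has no zeros.

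Now assume that $(\varphi_1,\dots,\varphi_j)$ is generic. Step 1 stops by Definition \ref{def:generic} a). Suppose that (a) never succeeds. Then $\varphi_j<g$ on $\gamma$. Consider the branch given by the forward end of $\gamma$, and use $t$ as a parameter near that end. By (P2), every semialgebraic set eventually contains the branch or eventually misses it. Hence the germs along the branch of semialgebraic functions form a real closed field $K$, which is algebraic over the field generated by the coordinates.

Given a semialgebraic function $h$, the branch eventually lies in a cell on which $h$ is Nash. A suitable coordinate projection maps this cell diffeomorphically onto an open set, so $h$ extends from the cell to a Nash function on a semialgebraic neighbourhood of it. For this extension, $h'=\xi h/\xi t$ along the branch. Thus $K$ is a Hardy field of finite transcendence degree, and $t\in K$.

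Let $y$ be the germ of $\varphi_j$ and let $Q=\Psi/\xi t\in K[Y]$. Then $D(y)=0$, and $D(g)=1/\xi t>0$. We have $y\notin K$: otherwise $\varphi_j$ would agree with a semialgebraic function at the points of the branch where $t$ is a large integer, and these points are special. Condition (\ref{eq:star}) holds by Definition \ref{def:generic} b), since $\mathcal S_j$ is totally ordered.

Proposition \ref{prop:fence} gives $h\in K$ with $y<h<g$ and $D(h)<0$. Extend $h$ as above. The inequalities in (\ref{eq:cert}) define an open semialgebraic subset of $B$ that eventually contains the branch. It is a finite union of sets $O$ of the form used in (b), and one of them eventually contains the branch. For this pair $(O,h)$, the search in (b) succeeds.

\subsection{The decision procedure}

\algrule
\noindent\textbf{Algorithm \texttt{SamplePoints}}

\medskip
\noindent INPUT: A semialgebraic set $S\subset W_j$, with $j\ge1$.

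\smallskip
\noindent OUTPUT: A sample of $S$, listed without repetitions.
\begin{enumerate}
\item Compute prepared cells as in Lemma \ref{lem:prepare}. For each of them, $Z$, compute recursively a sample of its base $B$.
\item If $Z$ is of type (I), certify, for each sample point $p$, a strict inequality between $\varphi_j(p)$ and the value at $p$ of each function defining $Z$ over $B$. Keep $(p,\varphi_j(p))$ if it lies in $Z$.
\item If $Z$ is of type (II), apply \texttt{Crossing} to each sample point and keep the points returned.
\item Remove repetitions.
\end{enumerate}
\algrule

\emph{Proof of correctness and termination:}

\smallskip
For type (I), the sample of $B$ is the whole discrete set $B\cap\Gamma_{j-1}$. For type (II), it meets every trajectory in $C$. In both cases the points kept are exactly those of $Z\cap\Gamma_j$. By Lemma \ref{lem:prepare}, together they form a sample of $S$. For a generic chain, Step 1 stops by $({\rm A}_{j-1})$, Step 2 stops by Definition \ref{def:generic} a), and Step 3 stops as shown above.

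In Step 4 we only have to compare points $\nu_Z(u)$ and $\nu_Z(u')$ of the same cell. We try to certify that $u\ne u'$. At the same time, we search for a rational open ball containing $u$ and $u'$, and a rational matrix $L$, such that $\|L\,dE_Z-{\rm Id}\|<1$ on the closure of the ball. Then $E_Z$ is injective on the ball, so $u=u'$. One of the two searches succeeds, because $dE_Z(u)$ is injective. This proves $({\rm A}_j)$.

\begin{proof}{Proof of Theorem \ref{thm:main}.}
The input defines a semialgebraic set $S\subset W_r$, and $S\cap\Gamma_r$ projects homeomorphically onto its set of solutions. Apply $({\rm A}_r)$.
\end{proof}

\begin{proof}{Proof of Corollary \ref{cor:dense}.}
Every Borel subset of $\Omega$ of positive measure contains the initial values of a generic chain. Indeed, by Fubini's theorem we can choose $c_1,c_2,\dots$ in turn, each outside the corresponding countable set, so that the remaining section has positive measure.

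A finite initial segment of a name determines an open box, formed by the points that have a name beginning with it. Call the segment \emph{sufficient} for an input $S$ if the algorithm stops on $S$ without reading beyond it. Sufficient segments can be enumerated. By Theorem \ref{thm:main} i), the resulting answer on consistency is correct for every point of $\Omega$ in the box. By ii), the union $O_S$ of these boxes contains all the generic points of $\Omega$. Hence $\Omega\setminus O_S$ has measure zero, and almost every $c\in\Omega$ lies in all the $O_S$. For such $c$, we decide $S$ by searching for a sufficient segment whose box contains $c$.

For the second assertion, start with any segment whose box is nonempty and has its closure in $\Omega$, and list all the inputs $S_1,S_2,\dots$. At stage $k$, search for a proper extension of the current segment that is sufficient for $S_k$ and whose box is nonempty, with closure contained in the current box. Such an extension exists, because the current box contains a generic point. The result is a computable name of a point in the first box, and with this name the algorithm stops on every input.
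\end{proof}

\begin{remark}\rm
The induction can start from any chain $(\varphi_1,\dots,\varphi_k)$ with a decidable consistency problem, such as $e^{h(x)}$ (\cite{Vor92}). Then only the later functions need to be non-exceptional. Indeed, for a prepared cell $Z\subset W_k$, we can search for finitely many disjoint rational balls on which $E_Z$ is certified to be injective as above, such that each contains a zero of $E_Z$ and their complement contains none. These balls exist by (P2). Further consistency tests approximate the zeros, which gives samples at level $k$.
\end{remark}

\section{Univariate Pfaffian functions}\label{sec:univ}

In this section $n=1$. In the first two subsections, the equations are $\varphi_j'=\Phi_j(x,\varphi)$ with polynomials $\Phi_j$, and $I$ and $\Omega$ are as in Theorem \ref{thm:poly}. The set $\Omega$ is open. We write $\varphi_c$ for the chain with initial values $c$. An integer polynomial has \emph{size} at most $s$ if its degree is at most $s$ and its coefficients have absolute value at most $2^s$.

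\subsection{Sign determination}

The following estimate bounds the precision needed to find the sign of one Pfaffian function at the zeros of another.

\begin{proposition}\label{prop:lower}
For almost every $c\in\Omega$ there is $s_0$ with the following property. If $s\ge s_0$ is an integer and $G_1,G_2\in\Z[X,Y_1,\dots,Y_r]$ are nonzero, of size at most $s$, and have no common nonconstant factor, then
\[\max_{i=1,2}|G_i(x,\varphi_c(x))|>2^{-s^{r+6}}\qquad\hbox{for all }x\in I.\]
\end{proposition}

\begin{proof}{Proof.}
It suffices to consider $c$ in a closed ball $\Omega_0\subset\Omega$. The map $(x,c)\mapsto(x,\varphi_c(x))$ is a diffeomorphism near $I\times\Omega_0$. So the image $T$ of $I\times\Omega_0$ lies in a cube $[-L,L]^{r+1}$, and the map $\pi:T\to\Omega_0$ that recovers $c$ is Lipschitz. Let $\epsilon=2^{-s^{r+6}}$, $\rho=2^{-s^{r+3}}$ and, for a given pair,
\[A=\{z\in[-L,L]^{r+1}:|G_1(z)|\le\epsilon,\ |G_2(z)|\le\epsilon\}.\]
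The estimate fails for this pair exactly when $c\in\pi(A\cap T)$. We cover $A$ by cubes of side $\rho$, using Vitushkin's counting argument (see \cite{FY14}).

For each coordinate $z_i$, let $R_i$ be the resultant of $G_1$ and $G_2$ with respect to $z_i$, or one of $G_1,G_2$ not involving $z_i$ if there is one. This is a nonzero integer polynomial, independent of $z_i$, of degree at most $2s^2$. Its expression as a combination of $G_1$ and $G_2$, with minors of the Sylvester matrix as coefficients, shows that $|R_i|\le2^{O(s^2)}\epsilon$ on $A$.

Take the product of the polynomials $R_i(z+v)$, over all $i$ and all $v\in\rho\Z^{r+1}$ with $\|v\|_\infty\le L+1$. Let $N=2^{O(s^{r+3})}$ be a multiple of $1/\rho$ greater than its degree. The product is nonzero at some $a\in[0,1]^{r+1}\cap N^{-1}\Z^{r+1}$. Therefore
\[|R_i(a+v)|\ge N^{-2s^2}=2^{-O(s^{r+5})}\]
for all these $i$ and $v$. It follows that, for large $s$, no coordinate line of the grid $a+\rho\Z^{r+1}$ meets $A$.

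If a closed cube of the grid meets $A$, take one of its faces of least dimension that meets $A$, and let $\Lambda$ be the affine span of this face. Then $\dim\Lambda\ge2$, and the relative interior of the face contains a connected component of $A\cap\Lambda$. There are $O(\rho^{1-r})$ possible subspaces $\Lambda$. Each $A\cap\Lambda$ has $O(s^{r+1})$ components (see \cite[Chapter 7]{BPR}), and each face belongs to at most $2^{r+1}$ cubes. So $A$ meets $O(s^{r+1}\rho^{1-r})$ cubes, and $\pi(A\cap T)$ has measure $O(s^{r+1}\rho)$.

There are $2^{O(s^{r+2})}$ pairs of size at most $s$, and $\sum_s2^{O(s^{r+2})}2^{-s^{r+3}}$ converges. The Borel--Cantelli lemma concludes the proof.
\end{proof}

\subsection{Zero counting in polynomial time}

Fix $c$ as in Proposition \ref{prop:lower}. As in \cite{BJS}, we associate to a polynomial $F$ the polynomial
\[\widetilde F=\frac{\partial F}{\partial X}+\sum_j\Phi_j\frac{\partial F}{\partial Y_j},\]
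which defines the derivative of $F(x,\varphi(x))$. Fix a rational subdivision $b_0<\dots<b_m$ of $I$ such that $\varphi$ is holomorphic near each closed disc of centre $b_k$ and radius $2(b_{k+1}-b_k)$. Let $\kappa$ be a sufficiently large integer, depending only on these data.

\algrule
\noindent\textbf{Algorithm \texttt{FastZeroCounting}}

\medskip
\noindent INPUT: A nonzero polynomial $F\in\Z[X,Y_1,\dots,Y_r]$ of size at most $s$, $s\ge1$.

\smallskip
\noindent OUTPUT: The number of zeros of $F(x,\varphi(x))$ in $I$.
\begin{enumerate}
\item Compute $F/\gcd(F,\widetilde F)$ and remove its factors of the form $X-b_k$. Let $e$ be the number of these factors and $G$ the resulting primitive integer polynomial. If $G$ is constant, return $e$.
\item Let $g(x)=G(x,\varphi(x))$ and $\epsilon=2^{-(\kappa s)^{r+6}}$. For $0\le k<m$, compute $p_k\in\Q[X]$ with $|g-p_k|<\epsilon$ and $|g'-p_k'|<\epsilon$ on $[b_k,b_{k+1}]$.
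\item Count the roots of each $p_k$ in $(b_k,b_{k+1})$ by Sturm's theorem. Return their total number plus $e$.
\end{enumerate}
\algrule

\emph{Proof of correctness and complexity analysis:}

\begin{description}
\item[Step 1.] Up to a constant, $F/\gcd(F,\widetilde F)$ is the product of the distinct irreducible factors $P$ of $F$ with $P\nmid\widetilde P$. If $P\mid\widetilde P$, then $P(x,\varphi(x))$ solves a homogeneous linear equation of order one, so it vanishes nowhere or everywhere on $I$. Such a $P$ is not proportional to $X-b_0$, and Proposition \ref{prop:lower} for this pair excludes the second possibility. Thus no zeros are lost by discarding these factors. If $G$ is not constant, it is coprime to $\widetilde G$ and to every $X-b_k$. After clearing denominators, all these polynomials have size $O(s)$, by the usual bounds for factors. As the number of variables is fixed, this step takes polynomial time.

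\item[Step 2.] The values $\varphi(b_k)$ can be computed with $q$ correct bits in time $q^{O(1)}$ (\cite{BGP12}). The same holds for the first $O(q)$ Taylor coefficients of $\varphi$ at $b_k$, which are rational polynomials of polynomial size in these values. By the choice of the subdivision, the resulting Taylor polynomials approximate $\varphi$ and $\varphi'$ on $[b_k,b_{k+1}]$ with error exponentially small in $q$. We obtain $p_k$ by substituting them into $G$, with $q=O(s^{r+6})$.

\item[Step 3.] By Proposition \ref{prop:lower} and the choice of $\kappa$, we have $\max\{|g|,|g'|\}>\epsilon$ on $I$, and $|g(b_k)|>\epsilon$ for all $k$. Hence none of the functions $(1-\lambda)g+\lambda p_k$, $0\le\lambda\le1$, has a multiple zero in $[b_k,b_{k+1}]$ or vanishes at an endpoint. So $g$ and $p_k$ have the same number of zeros there. Real root counting for rational polynomials takes polynomial time (\cite{BPR}).
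\end{description}

This proves Theorem \ref{thm:poly}.

\subsection{Bound for the size of roots}

We end with the problem of the last root. For generic chains of any order, it is solved by Theorem \ref{thm:main}.

\begin{corollary}
Let $\varphi$ be a generic Pfaffian chain on an open interval $U$ with rational or infinite endpoints. There is an algorithm that, with access to approximations of the initial values, decides for every integer polynomial $F$ whether $f(x)=F(x,\varphi(x))$ is identically zero. If it is not, the algorithm computes the number of zeros of $f$ in $U$, disjoint rational intervals isolating them, and an integer $M$ with $|\alpha|\le M$ for every zero $\alpha$.
\end{corollary}

\begin{proof}{Proof.}
Apply Theorem \ref{thm:main} to the condition $f\ne0$. If it is consistent, the zeros of $f$ are isolated, so the output for the condition $f=0$ lists each of them exactly once. Approximating these points gives the intervals and the bound.
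\end{proof}

For any $n$, the same argument applied to $f_1=\dots=f_n=0$, $\det(\partial f_i/\partial x_k)\ne0$ counts and bounds the non-degenerate solutions of a square system over a generic chain. Thus the number estimated by Khovanskii's theorem can be computed exactly for these chains.

\end{document}
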